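\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Ca{\mathcal{C}}
\def\F{\mathbf{F}}
\def\w{\varpi}
\def\v{\varphi}
\def\eps{\varepsilon}
\def\de{\delta}
\def\p{\partial}
\def\dd{\mathrm{d}}
\def\Om{\Omega}
\def\bOm{\overline{\Omega}}
\def\pb#1{\{#1\}}
\def\ideal#1{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Poisson (co)homology and the Poincar\'e lemma]
{Poisson (co)homology and the Poincar\'e lemma on a singular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson cohomology, Poisson homology, isolated singularities}
\subjclass[2020]{17B55, 17B63}

\begin{abstract}
We give a short proof of Pichereau's description of the Poisson cohomology and
homology of $\F^3$ and of the surface $\{\v=0\}$, for a weight homogeneous
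polynomial $\v$ with an isolated singularity. The Poincar\'e lemma settles the
case of the surface, and Nakayama's lemma lifts the answer to $\F^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The bracket of classical mechanics is the model for the notion of a Poisson
algebra: a commutative algebra with a Lie bracket that is a derivation in each
argument. Such an algebra has a cohomology, due to A.~Lichnerowicz \cite{Li},
and a homology \cite{Bry}. In degrees $0$ to $3$, the cohomology describes the
Casimirs, the outer derivations, the infinitesimal deformations of the bracket
and their obstructions; see \cite{LPV}. On a symplectic manifold both theories
come down to de Rham cohomology. Much less is known at singular points of the
bracket. For the plane, we refer to \cite{Mo} and \cite{RV}.

We are concerned here with dimension three. Let $\F$ be a field of
characteristic zero, and give the variables of $\A=\F[x,y,z]$ positive integer
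weights $\w_1,\w_2,\w_3$, with sum $|\w|$. We write $\w(f)$ for the degree of a
weight homogeneous $f$. Throughout, $\v\in\A$ is weight homogeneous with an
isolated singularity, which means that the dimension $\mu$ of
$$
\A_{sing}:=\A/\ideal{\v_x,\v_y,\v_z}
$$
is finite and non-zero (subscripts denote partial derivatives). The formulas
$$
\pb{x,y}=\v_z,\qquad \pb{y,z}=\v_x,\qquad \pb{z,x}=\v_y
$$
define a Poisson bracket on $\A$. As $\v$ is a Casimir, they also define one on
the algebra $\A_\v:=\A/\ideal{\v}$ of the surface $\{\v=0\}$. We fix weight
homogeneous polynomials $u_0=1,u_1,\dots,u_{\mu-1}$ that represent a basis of
$\A_{sing}$, we call $U$ their linear span, and we put
$$
w:=\w(\v),\qquad N:=w-|\w|,\qquad n_j:=\w(u_j)-N,\qquad \Ca:=\F[\v].
$$

A.~Pichereau \cite{Pi} determined the Poisson cohomology and homology of both
algebras. Let $U_N$ be the part of $U$ of degree $N$. For the surface, her
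theorem gives, in degrees $k=0,1,2,3$,
$$
H_k(\A_\v)\simeq U,\ U/\F,\ U,\ U,\qquad\qquad
H^k(\A_\v)\simeq \F,\ U_N,\ U_N,\ 0 .
$$
For the affine space, $H_k(\A,\v)\simeq H^{3-k}(\A,\v)$. The $\Ca$-modules
$H^0(\A,\v)$ and $H^3(\A,\v)$ are free of ranks $1$ and $\mu$. The module
$H^1(\A,\v)$ is free of rank $1$ if $N=0$, and is zero otherwise. Lastly,
$H^2(\A,\v)$ has an explicit free part, and one torsion summand $\Ca/\v\Ca$ for
each $j\geq1$ with $n_j=0$. Our purpose is to reprove the whole theorem, with
the same representatives and module structures. The precise statements are
Propositions \ref{homsurf}, \ref{cohsurf} and \ref{cohspace}.

Before \cite{Pi}, M.~Van den Bergh \cite{VdB} had treated the affine space for
cubics, and J.~Alev and T.~Lambre \cite{AL} had found $H_0(\A_\v)$. Later,
P.~Etingof and V.~Ginzburg \cite{EG} used the results of \cite{Pi} to compute a
derived version of $H^*(\A_\v)$. In the case $N=0$, the paper \cite{HTWZ}
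obtains the Hilbert series of the spaces $H^k(\A,\v)$ for some non-isolated
singularities as well.

The proof in \cite{Pi} starts with $\F^3$. Four inductive arguments lead to the
four spaces $H^k(\A,\v)$, from which the spaces of the surface are then
extracted one at a time. We proceed in the opposite direction, and none of
these inductions is needed. The Euler derivation is tangent to the surface, so
the Poincar\'e lemma holds there. This yields one exact sequence (Proposition
\ref{key}), on which both the homology and the cohomology of the surface can be
read (Section \ref{surface}). Now the Poisson complex of $\F^3$, reduced modulo
$\v$, is an extension of a truncated chain complex of the surface by its cochain
complex. By Nakayama's lemma, the Poisson complex of $\F^3$ can therefore be
replaced by an explicit complex of rank $4\mu$ over $\Ca$ (Section
\ref{space}). Apart from elementary homological algebra, the only result that
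we quote is the exactness of the Koszul complex (Theorem \ref{koszul}).

The ingredients are known. The formulas of Section \ref{complexes}, including
the identity (\ref{block}), are those of \cite{Pi}, written with differential
forms as in \cite{EG}. The joint use of the Koszul complex, the de Rham complex
and the Euler derivation is common to \cite{VdB}, \cite{Pi} and \cite{EG}. The
Poincar\'e lemma for contractible singularities goes back to H.-J.~Reiffen
\cite{Re}. The de Rham complex of an isolated singularity was studied by
G.-M.~Greuel \cite{Gr}, whose results underlie the computation of zeroth
Poisson homology by P.~Etingof and T.~Schedler \cite{ES}. The freeness of
$H^3(\A,\v)$ is a graded form of the theorem of E.~Brieskorn and M.~Sebastiani
\cite{Bri,Se}, which we do not use. What is new, to our knowledge, is the
deduction of all the groups from the one exact sequence on the surface.

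\section{The Poisson complexes associated to a polynomial}
\label{complexes}

\subsection{The complexes of $\A$}

The $k$-cochains of a Poisson algebra $\B$ are its skew-symmetric
$k$-derivations, and its $k$-chains are its K\"ahler $k$-forms. The coboundary
and the boundary are
\begin{align*}
(\de^kQ)(f_0,\dots,f_k)
 &=\sum_i(-1)^i\pb{f_i,Q(\dots,\widehat{f_i},\dots)}\\
 &\quad+\sum_{i<j}(-1)^{i+j}
   Q(\pb{f_i,f_j},\dots,\widehat{f_i},\dots,\widehat{f_j},\dots),\\
\p_k(f_0\,\dd f_1\cdots\dd f_k)
 &=\sum_{i\geq1}(-1)^{i+1}\pb{f_0,f_i}\,
   \dd f_1\cdots\widehat{\dd f_i}\cdots\dd f_k\\
 &\quad+\sum_{1\leq i<j}(-1)^{i+j}f_0\,\dd\pb{f_i,f_j}\,
   \dd f_1\cdots\widehat{\dd f_i}\cdots\widehat{\dd f_j}\cdots\dd f_k ,
\end{align*}
where products of forms are wedge products. Both commute with multiplication by
a Casimir.

Let $\Om=\bigoplus_k\Om^k$ be the algebra of forms of $\A$, let
$\nu=\dd x\,\dd y\,\dd z$, and let $\eps:\Om\to\Om$ be left multiplication by
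$\dd\v$. We identify a form $\omega\in\Om^{3-k}$ with the $k$-derivation
\begin{equation}\label{ident}
(f_1,\dots,f_k)\longmapsto(\dd f_1\cdots\dd f_k\;\omega)/\nu .
\end{equation}
The cochain complex $C$ of $\A$ thus has terms $C^k=\Om^{3-k}$. The bracket is
the $1$-form $\dd\v$, and $\dd f$ is the biderivation denoted by
$\vec\nabla f$ in \cite{Pi}. For a derivation $v\in\Om^2$ we put
$$
\rho(v):=\eps v/\nu=v(\v),\qquad \Div(v):=\dd v/\nu .
$$
For $f\in\A$, $v\in\Om^2$ and $\alpha\in\Om^1$, we then have
\begin{equation}\label{delta}
\de^0(f\nu)=-\eps\,\dd f,\qquad
\de^1(v)=\Div(v)\,\dd\v-\dd\rho(v),\qquad
\de^2(\alpha)=-\rho(\dd\alpha).
\end{equation}
The first formula is immediate. The second follows by taking the Lie derivative
of $\pb{f,g}\nu=\dd f\,\dd g\,\dd\v$ along $v$. For the third, evaluate
$\de^2(\alpha)$ on $(x,y,z)$: the first sum gives $-\rho(\dd\alpha)$, and the
second vanishes because $\dd\dd\v=0$. In the same way,
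$$
\p_1(f\,\dd g)=\pb{f,g},\qquad
\p_2(f\,\dd y\,\dd z)=f_x\,\dd\v-\dd(f\v_x),\qquad
\p_3(f\nu)=\eps\,\dd f .
$$
Together with cyclic permutations of $x,y,z$, these show that
\begin{equation}\label{dual}
\p_k=(-1)^k\de^{3-k}\quad\hbox{on }\Om^k .
\end{equation}

\subsection{The complexes of $\A_\v$}

Put $\bOm:=\Om/\v\Om$ and $\overline C:=C/\v C$. We use the same name for an
element and for its classes in quotients. The algebra of K\"ahler forms of
$\A_\v$ is $\Om_\v:=\bOm/\eps\bOm$. It inherits $\dd$, and since $\eps^2=0$ we
also have induced maps
$$
\eps:\Om^k_\v\to\bOm^{k+1},\qquad \rho:\Om^2_\v\to\A_\v .
$$
The projection $\A\to\A_\v$ preserves brackets, so the operators $\p$ and $\de$
of $\A_\v$ are induced by those of $\A$. By (\ref{delta}) and (\ref{dual}), the
chain complex of $\A_\v$ is
\begin{equation}\label{chains}
\Om^3_\v\xrightarrow{\ 0\ }\Om^2_\v\xrightarrow{\ -\dd\rho\ }\Om^1_\v
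\xrightarrow{\ \rho\dd\ }\A_\v .
\end{equation}
A skew-symmetric $k$-derivation of $\A_\v$ is an $\A_\v$-linear map
$\bOm^k\to\A_\v$ that vanishes on $\eps\bOm^{k-1}$. The pairing (\ref{ident}) is
perfect, so the cochain complex of $\A_\v$ is the subcomplex
$K\subseteq\overline C$ with terms
\begin{equation}\label{cochains}
K^k=\{\omega\in\bOm^{3-k}\mid\eps\omega=0\}.
\end{equation}

\subsection{Weight homogeneous forms}

We grade forms by giving $\dd x,\dd y,\dd z$ the weights of $x,y,z$. By
(\ref{delta}), $\de$ adds $N$ to the weight. Let $\iota$ be the contraction with
the Euler derivation $\w_1x\,\p_x+\w_2y\,\p_y+\w_3z\,\p_z$. Under (\ref{ident}),
this derivation is the $2$-form $e:=\iota\nu$. Cartan's formula reads
\begin{equation}\label{cartan}
(\dd\iota+\iota\dd)\,\omega=m\,\omega\qquad\hbox{for $\omega$ of weight $m$.}
\end{equation}
In particular $\iota\,\dd\v=w\v$, while $\rho(u_je)=w\v u_j$ and
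$\Div(u_je)=(\w(u_j)+|\w|)u_j$. Substituting in (\ref{delta}), we get
\begin{equation}\label{block}
\de^1(u_je)=n_j\,u_j\,\dd\v-w\v\,\dd u_j .
\end{equation}
Since $w>0$, the polynomial $\v=\rho(e)/w$ lies in $\ideal{\v_x,\v_y,\v_z}$.
Denoting by $J=\rho(\Om^2_\v)$ the image of this ideal in $\A_\v$, we therefore
have
\begin{equation}\label{split}
\A_\v=J\oplus U,\qquad \Om^3_\v=\A_{sing}\,\nu .
\end{equation}

\section{Isolated singularities and the Koszul and de Rham complexes}
\label{exact}

We need one classical fact. It holds because $\A$ is Cohen--Macaulay, so that
an ideal of height three has depth three; see \cite[Chapters 17 and 18]{Ei}.

\begin{thm}\label{koszul}
If the coefficients of $\alpha\in\Om^1$ generate a proper ideal of finite
codimension in $\A$, then the Koszul complex
$0\to\Om^0\to\Om^1\to\Om^2\to\Om^3$, whose maps are multiplication by $\alpha$,
is exact.
\end{thm}

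Let us see what becomes of this complex on the surface, for $\alpha=\dd\v$.

\begin{prp}\label{koszulsurf}
The map $\eps:\Om^k_\v\to\bOm^{k+1}$ is injective for $k=0,1$. The kernel of
$\rho:\Om^2_\v\to\A_\v$ has basis $u_0e,\dots,u_{\mu-1}e$, and is thus equal to
$\iota\Om^3_\v$.
\end{prp}

\begin{proof}
The three kernels are the cohomology spaces of $(\bOm,\eps)$ in degrees
$0,1,2$. By Theorem \ref{koszul}, the only cohomology of $(\Om,\eps)$ is
$\A_{sing}\,\nu$, in degree $3$, and $\v$ acts on it by zero. The long exact
sequence of
$$
0\to\Om\xrightarrow{\ \v\ }\Om\to\bOm\to0
$$
shows that $H^0(\bOm,\eps)=H^1(\bOm,\eps)=0$, and that the connecting map
$H^2(\bOm,\eps)\to\A_{sing}\,\nu$ is bijective. As $\eps(u_je)=\v\cdot wu_j\nu$,
this map sends $u_je$ to $wu_j\nu$, so the $u_je$ form a basis. Finally, $\iota$
acts on $\Om_\v$, because $\iota\,\dd\v=w\v$, and $\iota(u_j\nu)=u_je$. By
(\ref{split}), these elements span $\iota\Om^3_\v$.
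\end{proof}

All our computations will rest on the next proposition.

\begin{prp}\label{key}
The following sequence is exact:
$$
0\longrightarrow\F\longrightarrow\A_\v\xrightarrow{\ \dd\ }\Om^1_\v
\xrightarrow{\ \rho\dd\ }J\longrightarrow0 .
$$
\end{prp}

\begin{proof}
Both $\dd$ and $\iota$ act on $\Om_\v$, so (\ref{cartan}) holds there, and the
only elements of weight zero are the constants. Hence the de Rham complex of
$\A_\v$ has no cohomology other than $\F$; this is the Poincar\'e lemma on the
surface. In particular,
$$
0\to\F\to\A_\v\to\Om^1_\v\to\dd\Om^1_\v\to0
$$
is exact. Moreover $\dd\iota+\iota\dd$ is bijective on $\Om^2_\v$ and
$\dd^2=\iota^2=0$, which gives $\Om^2_\v=\dd\Om^1_\v\oplus\iota\Om^3_\v$. By
Proposition \ref{koszulsurf}, the second summand is the kernel of $\rho$. So
$\rho$ maps $\dd\Om^1_\v$ bijectively onto $J$.
\end{proof}

\section{Poisson homology and cohomology of the singular surface}
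\label{surface}

\subsection{The spaces $H_k(\A_\v)$}

\begin{prp}\label{homsurf}
The Poisson homology of $\A_\v$ is given by
\begin{align*}
H_0(\A_\v)&\simeq\bigoplus_{j=0}^{\mu-1}\F\,u_j,&
H_1(\A_\v)&\simeq\bigoplus_{j=1}^{\mu-1}\F\,\dd u_j,\\
H_2(\A_\v)&\simeq\bigoplus_{j=0}^{\mu-1}\F\,u_je,&
H_3(\A_\v)&\simeq\bigoplus_{j=0}^{\mu-1}\F\,u_j\nu .
\end{align*}
\end{prp}

\begin{proof}
We apply Proposition \ref{key} and (\ref{split}) to the complex (\ref{chains}).
The image of $\p_1=\rho\dd$ is $J$, which gives $H_0$. The kernel of $\dd$ on
$\A_\v=J\oplus U$ is $\F u_0$, so
$$
\ker\p_1=\dd\A_\v=\dd J\oplus\bigoplus_{j\geq1}\F\,\dd u_j .
$$
The image of $\p_2=-\dd\rho$ is $\dd J$, which gives $H_1$. As $\dd$ is
injective on $J$, we have $\ker\p_2=\ker\rho$. Since $\p_3=0$, it follows that
$H_2=\ker\rho$, which is described in Proposition \ref{koszulsurf}, and that
$H_3=\Om^3_\v$.
\end{proof}

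\subsection{The spaces $H^k(\A_\v)$}

Modulo $\v$, Formula (\ref{block}) shows that $K$ contains the subcomplex
$$
S:\qquad\F\nu\xrightarrow{\ 0\ }Ue\longrightarrow U\,\dd\v,
\qquad u_je\longmapsto n_j\,u_j\,\dd\v .
$$

\begin{prp}\label{cohsurf}
The inclusion $S\subseteq K$ is a quasi-isomorphism. Thus $H^0(\A_\v)=\F$,
$H^3(\A_\v)=0$, and
$$
H^1(\A_\v)\simeq\bigoplus_{\w(u_j)=N}\F\,u_je,\qquad
H^2(\A_\v)\simeq\bigoplus_{\w(u_j)=N}\F\,u_j\,\dd\v .
$$
\end{prp}

\begin{proof}
By (\ref{cochains}), Proposition \ref{koszulsurf} and (\ref{split}),
$$
K^0=\A_\v\,\nu,\qquad K^1=\eps\Om^1_\v\oplus Ue,\qquad
K^2=J\,\dd\v\oplus U\,\dd\v,\qquad K^3=0,
$$
where $\eps$ is injective on $\Om^1_\v$ and on $\A_\v$. Formulas (\ref{delta})
give $\de^0(f\nu)=-\eps\,\dd f$ and $\de^1(\eps\alpha)=-\rho(\dd\alpha)\,\dd\v$.
Therefore $K/S$ is isomorphic to
$$
\A_\v/\F\xrightarrow{\ -\dd\ }\Om^1_\v\xrightarrow{\ -\rho\dd\ }J,
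$$
which has no cohomology, by Proposition \ref{key}. The differential of $S$ is
diagonal, with entries $n_j=\w(u_j)-N$, and the result follows.
\end{proof}

\section{Poisson cohomology and homology of the affine space}
\label{space}

\subsection{A small complex over $\Ca$}

Let $M$ be the free $\Ca$-module on the following $4\mu$ symbols, where
$0\leq j<\mu$ and $1\leq i<\mu$:
$$
M^0:\ [\nu];\qquad M^1:\ [u_je];\qquad
M^2:\ [u_j\,\dd\v],\ [\dd u_i];\qquad M^3:\ [u_j].
$$
With the convention $[\dd u_0]=0$, we make $M$ a complex of $\Ca$-modules by
setting
$$
\de[u_je]=n_j\,[u_j\,\dd\v]-w\v\,[\dd u_j],
$$
and $\de=0$ on the other symbols. By (\ref{delta}), the forms $\nu$,
$u_j\,\dd\v$, $\dd u_i$ and $u_j$ are cocycles. In view of (\ref{block}),
erasing the square brackets thus defines a $\Ca$-linear morphism of complexes
$\theta:M\to C$.

\begin{prp}\label{model}
The morphism $\theta:M\to C$ is a quasi-isomorphism.
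\end{prp}

\begin{proof}
$\quad1.$ We first prove this modulo $\v$. The symbols $[\nu]$, $[u_je]$ and
$[u_j\,\dd\v]$ span a copy of $S$ in $\overline M:=M/\v M$. So $\theta$ induces
a morphism from the first of the following exact sequences to the second:
$$
0\to S\to\overline M\to\overline M/S\to0,\qquad\qquad
0\to K\to\overline C\to\overline C/K\to0 .
$$
The map $S\to K$ is a quasi-isomorphism, by Proposition \ref{cohsurf}. From the
description of $K$ in the proof of that proposition, $\overline C/K$ is the
complex
$$
\Om^2_\v/\ker\rho\xrightarrow{\ -\dd\rho\ }\Om^1_\v
\xrightarrow{\ -\rho\dd\ }\A_\v,
$$
placed in degrees $1,2,3$. Its first map is injective, as $\ker\p_2=\ker\rho$.
Comparing with (\ref{chains}), we see that its cohomology is $H_1(\A_\v)$ in
degree $2$ and $H_0(\A_\v)$ in degree $3$. On the other side, $\overline M/S$
has zero differential and basis $[\dd u_i]$, $[u_j]$. So
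$\overline M/S\to\overline C/K$ is a quasi-isomorphism, by Proposition
\ref{homsurf}. By the five lemma, so is $\overline M\to\overline C$.

$\quad2.$ Let $G$ be the mapping cone of $\theta$. Multiplication by $\v$ is
injective on $G$, and $G/\v G$ is acyclic by the first step. The long exact
sequence of $0\to G\xrightarrow{\v}G\to G/\v G\to0$ gives $H(G)=\v H(G)$. Give
each symbol the weight of the form that it names, and assign the grade $m-kN$ to
the elements of weight $m$ of $M^k$ and of $C^k$. Then $\de$ and $\theta$
preserve the grade, so $H(G)$ is graded. The grades are bounded below, and $\v$
raises them by $w>0$. A non-zero class of lowest grade could not lie in
$\v H(G)$, so $H(G)=0$.
\end{proof}

\subsection{The spaces $H^k(\A,\v)$ and $H_k(\A,\v)$}

\begin{prp}\label{cohspace}
The Poisson cohomology of $\A$ is given by the following isomorphisms of
$\Ca$-modules:
\begin{align*}
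H^0(\A,\v)&=\Ca,\\
H^1(\A,\v)&\simeq
 \begin{cases}\Ca\,e&\hbox{if } \w(\v)=|\w|,\\
              0&\hbox{if } \w(\v)\neq|\w|,\end{cases}\\
H^2(\A,\v)&\simeq
 \bigoplus_{\substack{j\geq1\\ \w(u_j)\neq N}}\Ca\,\dd u_j\ \oplus
 \bigoplus_{\substack{j\geq0\\ \w(u_j)=N}}\Ca\,u_j\,\dd\v\ \oplus
 \bigoplus_{\substack{j\geq1\\ \w(u_j)=N}}\F\,\dd u_j,\\
H^3(\A,\v)&\simeq\bigoplus_{j=0}^{\mu-1}\Ca\,u_j
 \simeq\Ca\otimes_\F\A_{sing}.
\end{align*}
Each summand written with $\Ca$ is free of rank one, and each summand
$\F\,\dd u_j$ is isomorphic to $\Ca/\v\Ca$. Moreover,
$H_k(\A,\v)\simeq H^{3-k}(\A,\v)$ for $0\leq k\leq3$.
\end{prp}

\begin{proof}
By Proposition \ref{model}, it is enough to compute the cohomology of $M$. This
complex is the direct sum of $M^0$, of $M^3$, and of one two-term complex for
each index $j$.

$\bullet$ For $j=0$, it is the map $\Ca[e]\to\Ca[\dd\v]$ given by the scalar
$n_0=-N$. It contributes $\Ca\,e$ to $H^1$ and $\Ca\,\dd\v$ to $H^2$ if $N=0$,
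and nothing otherwise.

$\bullet$ For $j\geq1$, it is the map
$\Ca[u_je]\to\Ca[u_j\,\dd\v]\oplus\Ca[\dd u_j]$ given by $(n_j,-w\v)$, which is
injective. If $n_j\neq0$, its cokernel is free on $[\dd u_j]$. If $n_j=0$, its
cokernel is $\Ca[u_j\,\dd\v]\oplus(\Ca/\v\Ca)[\dd u_j]$.

This gives the four modules. The statement on homology follows from
(\ref{dual}).
\end{proof}

\begin{rem}
The complex of index $j=0$ also shows that the bracket $\dd\v$ is a coboundary
exactly when $\w(\v)\neq|\w|$.
\end{rem}

\begin{rem}
The version for formal power series mentioned in \cite{Pi} follows as well. A
derivation of $\F[[x,y,z]]$ lowers the order of a series by at most one, so it
is determined by its values on $x,y,z$. Hence, if forms are taken to be
continuous, each of the four complexes is replaced by the product of its
homogeneous components. Cohomology commutes with products, so the results hold
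with $\F[[\v]]$ in place of $\Ca$.
\end{rem}

\end{document}
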